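\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbf B}
\newcommand{\hH}{\widehat H}
\newcommand{\hth}{\widehat\theta}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{An elementary characterization of\\ differential cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Grady--Sati characterization of primary operations in
differential cohomology. On classes of degree at least two, every operation is the sum of an
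integer multiple of a cup power and a flat operation depending only on the underlying integral
class. The main step is to evaluate the curvature of the operation on a sum of volume forms.
The original statement omits the mixed sums, and we show by example that they are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

An operation $H^p(-;\Z)\to H^q(-;G)$ in singular cohomology is determined by its value on one
universal example, the fundamental class of $K(\Z,p)$. For differential cohomology $\hH^p$, the
universal example lives on the stack $\BB^{p-1}U(1)_\nabla$ of higher circle bundles with
connection. Grady and Sati \cite[Sec.~2.3]{GS} used this stack to characterize the operations
$\hth:\hH^p\to\hH^q$. Their theorem asserts that $\hth$ has exactly one of the forms
\begin{equation}\label{list}
k\,\DD,\qquad\quad k\,\DD^r,\qquad\quad j\phi I .
\end{equation}
Here $k$ is an integer, $\DD$ is the identity, and $\DD^r$ is the $r$-th cup power. The map $I$
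takes the underlying integral class, $\phi$ is an operation from $\Z$-coefficients to
$U(1)$-coefficients, and $j$ is the inclusion of flat classes.

\medskip
Our aim is to give a simpler proof. The statement first needs a correction, since as printed
it fails in some degrees. We prove the following.
\begin{itemize}
\item For $p\geq2$, every operation is uniquely a sum $k\,\DD^r+j\phi I$. The first term is
present only when $q=rp$ and either $r=1$ or $p$ is even (Theorem~\ref{main}).
\item For $p\geq 2$, the list \eqref{list} is therefore complete unless $p$ is even, $q=rp$
with $r\geq2$, and $H^{q-1}(K(\Z,p);U(1))\neq0$. In those degrees it is incomplete
(Corollary~\ref{trichotomy}). This happens for $(p,q)=(6,18)$.
\item For $p=1$, the list is complete if and only if $q\geq2$ (Remark~\ref{degree one}).
\end{itemize}
In particular, we recover the list of \cite{GS} in every pair of degrees in which it is correct.

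\medskip
The only earlier proof we know is that of \cite{GS}, and we keep its plan of looking at the
curvature first. The ingredients compare as follows.

\paragraph{Operations on forms.}
The proof in \cite{GS} quotes the classification of natural operations on forms by Navarro and
Sancho \cite{NS}, which extends work of Palais \cite{Pa} and of Freed and Hopkins \cite{FH}.
That classification rests on the Peetre--Slov\'ak theorem and the invariant theory of the
general linear group. We replace it by a direct argument. Every closed $p$-form is locally a
pullback of the sum of the volume forms of the factors of $(\R^p)^N$, and the evident
symmetries of this sum determine the value of any operation on it, up to a scalar. The
universality of these forms is known; see L\^e \cite[Sec.~3 and Appendix]{Le}, who builds on
work of Gromov. They also serve as test forms in the uniqueness part of \cite{NS}. Our
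simplification is to obtain the classification itself from them.

\paragraph{Operations on integral classes.}
The proof in \cite{GS} next constructs an underlying integral operation. It then uses the
rational and integral cohomology of $K(\Z,p)$, a uniqueness theorem for the Deligne--Beilinson
product, and a chase in the differential cohomology diagram. We need none of these. One
integral, over a sphere or a complex projective space, shows that the scalar is an integer, and
we subtract that multiple of the cup power.

\paragraph{Operations with flat values.}
What remains is flat, and it factors through $I$ because forms can be scaled to zero. For
stacks, this is the known computation of the homotopy type of $\BB^{p-1}U(1)_\nabla$
\cite{BNV,Sch}, which \cite{GS} imports through cohesion. For manifolds, it is the familiar
homotopy argument, combined with approximation of a classifying space by manifolds as in
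\cite{BS}. We claim no novelty for these two arguments, and we include both.

\medskip
Sec.~\ref{sec stacks} fixes notation and lists the standard facts we use.
Sec.~\ref{sec general} states the theorem and contains its entire proof. In
Sec.~\ref{sec steenrod} we compare it with \eqref{list} and build a mixed operation from a
refined Steenrod square.

\section{Characterization of primary operations}

\subsection{Differential cohomology and its stacks}\label{sec stacks}

Manifolds are finite-dimensional and second countable, but need not be compact. As a
coefficient group, $U(1)=\R/\Z$ is discrete. Stacks are taken on the site of Cartesian spaces
$\R^d$ and smooth maps, and $\map$ is the derived mapping space. We use the formal facts that
a simplicial presheaf is a homotopy colimit of representables, and is also the homotopy colimit
of its presheaves of $\ell$-simplices (see \cite{Du}).

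\medskip
The stack $\BB^{p-1}U(1)_\nabla$ is presented by applying the Dold--Kan functor to the Deligne
complex
\begin{equation}\label{deligne}
\Z\longrightarrow\Omega^0\overset{d}{\longrightarrow}\cdots
\overset{d}{\longrightarrow}\Omega^{p-1},
\end{equation}
with $\Z$ in homological degree $p$. For a manifold $X$ one has
$\hH^p(X)=\pi_0\map(X,\BB^{p-1}U(1)_\nabla)$. Since Cartesian spaces are contractible, the
constant presheaves with values $K(\Z,p)$ and $K(U(1),n)$ are already stacks. They are denoted
$\BB^p\Z$ and $\flat\BB^nU(1)$, and they represent $H^p(-;\Z)$ and $H^n(-;U(1))$. Projecting
\eqref{deligne} onto its first term gives $I:\BB^{p-1}U(1)_\nabla\to\BB^p\Z$. Applying $d$ to
its last term gives the curvature $R:\BB^{p-1}U(1)_\nabla\to\Omega^p_\cl$.

\medskip
We use the following basic properties (see \cite{CS,Br} and, for stacks, \cite{FSS,Sch}).
\begin{itemize}
\item There are natural exact sequences
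\begin{gather}
\Omega^{p-1}(X)\overset{a}{\longrightarrow}\hH^p(X)\overset{I}{\longrightarrow}H^p(X;\Z)
\longrightarrow0,\label{seq I}\\
0\longrightarrow H^{p-1}(X;U(1))\overset{j}{\longrightarrow}\hH^p(X)
\overset{R}{\longrightarrow}\Omega^p_\cl(X).\label{seq R}
\end{gather}
The second comes from a fiber sequence
$\flat\BB^{p-1}U(1)\to\BB^{p-1}U(1)_\nabla\to\Omega^p_\cl$.
\item We have $Ra=d$, and $Rx$ represents the image of $Ix$ in real cohomology. Up to sign,
$Ij$ is the Bockstein homomorphism of $\Z\to\R\to U(1)$.
\item The Deligne--Beilinson cup product is induced by a morphism of stacks, and both $R$ and
$I$ are multiplicative.
\end{itemize}

\subsection{General operations}\label{sec general}

Two definitions of an operation are given in \cite{GS}. We treat both, without assuming that
they agree.

\begin{definition}\label{def op}
An \emph{operation} $\hH^p\to\hH^q$ is either
\begin{itemize}
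\item[{\rm(S)}] a homotopy class of morphisms of stacks
$\BB^{p-1}U(1)_\nabla\to\BB^{q-1}U(1)_\nabla$, or
\item[{\rm(M)}] a natural transformation of set-valued functors on manifolds.
\end{itemize}
Operations $\hH^p\to H^n(-;U(1))$ are defined likewise, with target $\flat\BB^nU(1)$ in
{\rm(S)}.
\end{definition}

In either sense, operations form an abelian group under addition in the target. An operation
in sense (S) induces one in sense (M).

\begin{example}[Powers]
The operation $\DD^r(x)=x^r$ has curvature $(Rx)^r$, which vanishes if $p$ is odd and
$r\geq2$. Accordingly, we call $(p,q)$ a \emph{power bidegree} if $q=rp$ for an integer
$r\geq1$, and either $r=1$ or $p$ is even.
\end{example}

\begin{example}[Flat operations]
A class $\phi\in H^{q-1}(K(\Z,p);U(1))$ is a homotopy class of morphisms
$\BB^p\Z\to\flat\BB^{q-1}U(1)$. It gives an operation $j\phi I$ with zero curvature.
\end{example}

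\begin{theorem}[Characterization]\label{main}
Let $p\geq2$ and $q\geq1$, and let $\hth:\hH^p\to\hH^q$ be an operation in either sense. Then
\[
\hth=\begin{cases}
k\,\DD^r+j\phi I&\text{if $(p,q)=(p,rp)$ is a power bidegree},\\[2pt]
j\phi I&\text{otherwise},
\end{cases}
\]
for unique $k\in\Z$ and $\phi\in H^{q-1}(K(\Z,p);U(1))$. In particular, the notions {\rm(S)}
and {\rm(M)} agree.
\end{theorem}

The proof uses one lemma for each summand.

\begin{lemma}\label{forms}
Let $p\geq2$ and $q\geq1$. Let $\tau:\Omega^p_\cl(\R^d)\to\Omega^q(\R^d)$, $d\geq0$, be maps of
sets commuting with pullback along all smooth maps. If $(p,q)=(p,rp)$ is a power bidegree, then
$\tau(\omega)=\lambda\,\omega^r$ for a constant $\lambda\in\R$. Otherwise $\tau=0$.
\end{lemma}

\begin{proof}
Let $v_i$ be the standard volume form of the $i$-th factor of $(\R^p)^N$, and put
\[
\omega_N=v_1+\dots+v_N .
\]
By the Poincar\'e lemma, a closed $p$-form on $\R^d$ is a finite sum
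$\sum_{i=1}^N df_i\wedge dx_{J_i}$, where each $f_i$ is a smooth function and each $x_{J_i}$ is
a list of $p-1$ coordinates. This is the pullback of $\omega_N$ along the map
$\R^d\to(\R^p)^N$ with $i$-th component $(f_i,x_{J_i})$. So it suffices to prove the claim for
the forms $\omega_N$, with $\lambda$ independent of $N$.

Every diffeomorphism preserving $\omega_N$ preserves $\tau(\omega_N)$. Translations show that
$\tau(\omega_N)$ has constant coefficients. Let $x,y$ be distinct coordinates of the same
factor. The substitution $(x,y)\mapsto(2x,y/2)$ preserves $\omega_N$ and rescales each
coordinate monomial, doubling those that contain $dx$ but not $dy$. Hence a monomial occurring
in $\tau(\omega_N)$ contains all or none of the differentials of each factor. Thus
$\tau(\omega_N)=0$ unless $q=rp$, in which case
\[
\tau(\omega_N)=\sum_{i_1<\dots<i_r}c^N_{i_1\dots i_r}\,v_{i_1}\wedge\dots\wedge v_{i_r}.
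\]
In particular, $\tau(\omega_r)=c\,v_1\wedge\dots\wedge v_r$ for some $c\in\R$. Restriction to
the factors $i_1,\dots,i_r$ takes $\omega_N$ to $\omega_r$, so every coefficient
$c^N_{i_1\dots i_r}$ equals $c$.

If $r=1$ or $p$ is even, this says that $\tau(\omega_N)=(c/r!)\,\omega_N^r$. If $p$ is odd and
$r\geq2$, exchanging two factors preserves $\omega_r$ and changes the sign of
$v_1\wedge\dots\wedge v_r$, so $c=0$.
\end{proof}

\begin{lemma}\label{flat}
Let $p\geq2$ and $n\geq0$. In either sense, every operation $\psi:\hH^p\to H^n(-;U(1))$ equals
$\phi I$ for a unique $\phi\in H^n(K(\Z,p);U(1))$.
\end{lemma}

\begin{proof}[Proof in sense {\rm(S)}]
Write $E=\flat\BB^nU(1)$, and let $\R^1$ be the presheaf represented by the line. Since $E$ is
constant, $\map(Y,E)\to\map(Y\times\R^1,E)$ is an equivalence for representable $Y$. Passing to
homotopy colimits, it is an equivalence for all $Y$. Hence the two ends of a homotopy
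$Y\times\R^1\to Y$ induce homotopic self-maps of $\map(Y,E)$.

In each simplicial degree, the Dold--Kan functor gives a finite direct sum of terms of the
complex. So the presheaf of $\ell$-simplices obtained from \eqref{deligne} is
$K_\ell\times V_\ell$, where $K$ is the standard simplicial model of $K(\Z,p)$ and $V_\ell$ is
a finite sum of sheaves $\Omega^i$. The map $I$ is the projection to $K_\ell$. The homotopy
$(z,v,t)\mapsto(z,tv)$ deforms $K_\ell\times V_\ell$ onto $K_\ell\times\{0\}$, so
\[
I^*:\map(K_\ell,E)\longrightarrow\map(K_\ell\times V_\ell,E)
\]
is an equivalence for each $\ell$. These equivalences are compatible because $I$ is simplicial;
the homotopies need not be. Taking the homotopy limit over $\ell$ shows that
$I^*:\map(K,E)\to\map(\BB^{p-1}U(1)_\nabla,E)$ is an equivalence. Finally, $\R^0$ is terminal
in the site, so $\pi_0\map(K,E)=[K,E(\R^0)]=H^n(K;U(1))$.
\end{proof}

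\begin{proof}[Proof in sense {\rm(M)}]
If $Ix=Iy$, then $y=x+a(\eta)$ by \eqref{seq I}. The class
$z=\mathrm{pr}^*x+a(t\,\mathrm{pr}^*\eta)$ on $X\times\R$ restricts to $x$ at $t=0$ and to $y$
at $t=1$. The two restrictions of $\psi(z)$ agree by homotopy invariance, so
$\psi(x)=\psi(y)$. Since $I$ is onto, $\psi=\bar\psi I$ for a unique natural transformation
$\bar\psi:H^p(-;\Z)\to H^n(-;U(1))$ on manifolds.

The rest is the usual Yoneda argument. Continuous maps of manifolds are homotopic to smooth
ones, so $\bar\psi$ extends uniquely to spaces homotopy equivalent to manifolds. These include
finite CW complexes, by taking open regular neighborhoods of polyhedra. Choose a CW model $K$
of $K(\Z,p)$ with finite skeleta $K^{(N)}$ and fundamental class $\iota$. For $N>n$,
restriction from $K$ to $K^{(N)}$ is bijective on $H^n(-;U(1))$. So the compatible classes
$\bar\psi(\iota|_{K^{(N)}})$ come from a unique $\phi\in H^n(K;U(1))$. Every class in
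$H^p(X;\Z)$ is a pullback of some $\iota|_{K^{(N)}}$, so $\bar\psi$ is the operation defined
by $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(i) The curvature.} The map $R:\hH^p(\R^d)\to\Omega^p_\cl(\R^d)$ is injective by
\eqref{seq R}, since $p\geq2$, and surjective because $Ra=d$. Apply Lemma~\ref{forms} to
$\tau=R\,\hth\,R^{-1}$. In a power bidegree we get
\[
R\,\hth(x)=\lambda\,(Rx)^r,
\]
and otherwise $R\,\hth(x)=0$. These identities hold on every manifold, since they can be
checked in charts. In sense (S) they also hold as identities of morphisms to $\Omega^q_\cl$,
because a morphism to a sheaf of sets is determined by its effect on $\pi_0$ over each $\R^d$.

\medskip
\noindent\emph{(ii) Integrality.} Suppose we are in a power bidegree. If $r=1$, take $X=S^p$;
otherwise $p$ is even, and we take $X=\mathbb{CP}^{q/2}$. Choose $x\in\hH^p(X)$ such that $Ix$
is the standard generator of $H^p(X;\Z)$. Then $\int_X(Rx)^r=1$, and so
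\begin{equation}\label{k}
k:=\lambda=\int_XR\,\hth(x)=\big\langle I\hth(x),[X]\big\rangle\in\Z .
\end{equation}

\noindent\emph{(iii) The remainder.} Put $\hth'=\hth-k\,\DD^r$ in a power bidegree, and
$\hth'=\hth$ otherwise. Then $R\,\hth'=0$. By \eqref{seq R} in sense (M), or by the fiber
sequence in sense (S), we have $\hth'=j\psi$ for an operation
$\psi:\hH^p\to H^{q-1}(-;U(1))$. Lemma~\ref{flat} gives $\hth'=j\phi I$.

\medskip
\noindent\emph{(iv) Uniqueness.} In any such decomposition, $k$ is the integral in \eqref{k}.
Since $j$ is injective on manifolds, Lemma~\ref{flat} in sense (M) then determines $\phi$. The
operations of both kinds are thus parametrized by the same data, so the passage from (S) to (M)
is a bijection.
\end{proof}

\begin{remark}[Degree one]\label{degree one}
The functor $\hH^1=C^\infty(-,S^1)$ and its stack are represented by the circle. By the Yoneda
lemma, the operations $\hH^1\to\hH^q$ in either sense are the elements of $\hH^q(S^1)$. For
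$q\geq2$ this group is $jH^{q-1}(S^1;U(1))$, by \eqref{seq R}. Since $S^1=K(\Z,1)$, every
operation is uniquely $j\phi I$, and the theorem holds unchanged. For $q=1$ the operations are
all the smooth self-maps of $\R/\Z$, and $s\mapsto s+\sin2\pi s$ is not in the list
\eqref{list}.
\end{remark}

\section{Mixed operations and Steenrod squares}\label{sec steenrod}

We now put the theorem in the three-case form of \cite{GS}. To make the cases disjoint, we
count every operation with zero curvature in the third case. This includes the zero operation
and the higher powers of a class of odd degree, whose square was computed by Gomi \cite{Go}.

\begin{corollary}\label{trichotomy}
For $p\geq2$, an operation $\hth:\hH^p\to\hH^q$ satisfies exactly one of the following:
\begin{enumerate}
\item $q=p$ and $\hth=k\,\DD$, with $k$ a nonzero integer;
\item $p$ is even, $q=rp$ with $r\geq2$, and $\hth=k\,\DD^r+j\phi I$, with $k$ a nonzero
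integer;
\item $\hth=j\phi I$.
\end{enumerate}
The list \eqref{list} misses an operation if and only if $(p,q)$ is as in case 2 and
$H^{q-1}(K(\Z,p);U(1))\neq0$.
\end{corollary}

\begin{proof}
Since $K(\Z,p)$ is $(p-1)$-connected, $\phi=0$ when $q=p$. The three cases now follow from
Theorem~\ref{main}. By uniqueness, an operation in case 2 belongs to \eqref{list} exactly when
$\phi=0$.
\end{proof}

The flat term in case 2 can be nonzero. One of the refined Steenrod squares of \cite{GS}
provides an example.

\begin{example}[A mixed operation]
Let $\rho_2$ be reduction mod $2$, let $\beta$ be the Bockstein of $\Z\to\Z\to\Z/2$, and let
$\Gamma_2$ be induced by $\Z/2\hookrightarrow U(1)$. The flat operation
$\widehat{Sq}{}^3=j\Gamma_2Sq^2\rho_2I$ satisfies
$\rho_2I\,\widehat{Sq}{}^3=Sq^1Sq^2\rho_2I=Sq^3\rho_2I$. Consider
\[
\hth:\hH^6\longrightarrow\hH^{18},\qquad \hth(x)=x^3+\big(\widehat{Sq}{}^3x\big)^2 .
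\]
Its curvature is $(Rx)^3$, so the only member of \eqref{list} that it could equal is $\DD^3$.

Take $X=(\mathbb{RP}^8)^5$, whose mod $2$ cohomology is
$\mathbb F_2[t_1,\dots,t_5]/(t_1^9,\dots,t_5^9)$. Choose $x\in\hH^6(X)$ with
$Ix=\beta(t_1\cdots t_5)$, so that
\[
\rho_2Ix=\sum_{i=1}^5t_1\cdots t_i^2\cdots t_5 .
\]
By the Cartan formula, $Sq^3\rho_2Ix$ contains $t_1^4t_2^2t_3t_4t_5$ with coefficient $1$, as
only the summand $i=1$ can produce $t_1^4$. Hence
\[
\rho_2I\big(\hth(x)-x^3\big)=(Sq^3\rho_2Ix)^2
\]
contains the nonzero monomial $t_1^8t_2^4t_3^2t_4^2t_5^2$. Therefore $\hth\neq\DD^3$, and
$\hth$ is not in the list.
\end{example}

\begin{remark}[The origin of the extra term]
In case 2 the degree $q-1$ is odd, and $K(\Z,p)$ has no real cohomology in odd degrees. The
Bockstein then identifies $H^{q-1}(K(\Z,p);U(1))$ with the torsion subgroup of
$H^q(K(\Z,p);\Z)$. The argument in \cite{GS} takes $H^q(K(\Z,p);\Z)$ to be infinite cyclic.
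Whenever that is true, for instance when $p=2$, the flat term vanishes and case 2 reads
$\hth=k\,\DD^r$, as stated there.
\end{remark}

\end{document}
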